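\documentclass[11pt]{article}

\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}
\usepackage[all]{xy}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\U}{\mathcal{U}}
\newcommand{\Uo}{\mathcal{U}^{\omega}}
\newcommand{\Udg}{\mathcal{U}^{\mathrm{dg}}_N}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\EF}{\mathbf{ExtFlag}_N}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
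\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\RHom}{RHom}

\newcommand{\strand}[1]{\;\xy (0,-5)*{};(0,5)*{} **\dir{-} ?(1)*\dir{>};
  (0,-7)*{\scriptstyle #1}; \endxy\;}
\newcommand{\dstrand}[1]{\;\xy (0,-5)*{};(0,5)*{} **\dir{-} ?(1)*\dir{>};
  (0,0)*{\bullet}; (0,-7)*{\scriptstyle #1}; \endxy\;}

\title{Categorified quantum sl(n) and extensions between\\
cohomology rings of iterated flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lauda showed that categorified quantum sl(2) acts on the bimodules given by the
equivariant cohomology of iterated flag varieties. We extend this action, for sl(n)
and over any commutative ring, to a presentation of all Ext groups between these
bimodules by diagrams with floating dots. An explicit differential on the diagrams
then gives a presentation of the Ext groups taken over the equivariant cohomology of
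a point. Up to a filtration, it also computes the Ext groups after any change of
base ring, including those for ordinary cohomology.
\end{abstract}

\section{Introduction}

The idempotented quantum group of type $A_{n-1}$ has orthogonal idempotents
$1_\lambda$ indexed by weights $\lambda\in\Z^n$, and generators $E_i$ and $F_i$ that
raise and lower the weight by the simple root $\alpha_i$. Besides the Serre
relations they satisfy
\[
 (E_iF_j-F_jE_i)1_\lambda=\delta_{ij}[\lambda_i-\lambda_{i+1}]1_\lambda .
\]
This algebra is categorified by a 2-category $\U$ of planar diagrams, due to Lauda
\cite{Lau1} for $n=2$ and to Khovanov and Lauda \cite{KL} in general; see also
Rouquier \cite{Rou}.

A weight with nonnegative entries summing to $N$ is the type of a variety
$Fl_\lambda$ of partial flags in $\mathbb{C}^N$. Its $GL(N)$-equivariant cohomology
$H_\lambda$ is the polynomial ring on the coefficients of the Chern polynomials
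$c_1(u),\dots,c_n(u)$ of the tautological subquotient bundles. The coefficients of
$c(u)=c_1(u)\cdots c_n(u)$ generate the equivariant cohomology $K$ of a point. The
main result of \cite[Theorems 4.12 and 4.13]{Lau2} is that, for $n=2$, the
equivariant cohomology rings of iterated flag varieties, viewed as bimodules over
the $H_\lambda$, form a representation $\Gamma^G_N$ of $\U$ which categorifies the
irreducible module of dimension $N+1$. The construction was carried over to all $n$
in \cite{KL,MSV}. Webster \cite{Web} proved that $\Gamma_N^G$ becomes surjective on
2-morphisms when one more family of bubbles is added to $\U$. For $n=2$, Beliakova
and Lauda \cite{BL} recovered $\U$ as a limit of the nonequivariant flag
2-categories.

These results concern bimodule maps only. Two such $(H_\mu,H_\lambda)$-bimodules $X$
and $Y$ also have higher extensions, which depend on the ground ring:
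\begin{equation}\label{eq_three}
 \Ext^*_{H_\mu\otimes H_\lambda}(X,Y),\qquad
 \Ext^*_{H_\mu\otimes_K H_\lambda}(X,Y),\qquad
 \Ext^*_{H^A_\mu\otimes_A H^A_\lambda}(X^A,Y^A).
\end{equation}
Groups of the first kind are the chain groups of colored HOMFLY-PT homology
\cite{Kh,WW}. In the second kind the ring is the equivariant cohomology of
$Fl_\mu\times Fl_\lambda$, and there are extensions of arbitrarily high degree. In
the third kind $A$ is any commutative $K$-algebra and the superscript denotes base
change. Taking $A=\Q$ and $c(u)=u^N$ gives ordinary cohomology. In each case the Ext
groups are the 2-morphisms of a 2-category.

Here we extend $\Gamma^G_N$ so that it describes all three. We adjoin to $\U$ even
elements $x_r$ and odd elements $\omega_m$ that float in the regions of a diagram.
The $x_r$ are the Chern classes of the first tautological bundle, and the $\omega_m$
are vector fields in these variables. The $\omega_m$ pass freely through strands of
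color $i\neq1$, and satisfy
\begin{equation}\label{eq_intro_slide}
 \strand{1}\omega_m\;=\;\omega_{m+1}\strand{1}\;-\;\omega_m\dstrand{1}.
\end{equation}
When $2$ is invertible these are the only relations that involve them. Call the
resulting 2-category $\Uo$. In Theorem~\ref{thm_main} we show that $\Gamma_N^G$
extends to an isomorphism from an explicit cyclotomic quotient $\Uo_N$ onto the
2-category of Ext groups of the first kind. This holds for all $n$ and $N$ and over
every commutative ring. In Theorem~\ref{thm_all} we show that the relations of $\Uo$
imply every relation that holds for all large $N$.

For the other two kinds we adjoin central variables $\chi_0,\dots,\chi_{N-1}$ of
cohomological degree two to $\Uo_N$, and define a differential by
\[
 d\omega_m=\chi\big(u^mc_2(u)\cdots c_n(u)\big).
\]
Here $\chi$ reduces a polynomial modulo $c(u)$ and replaces $u^m$ by $\chi_m$.
Theorem~\ref{thm_rel} says that the cohomology of this dg 2-category is the
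2-category of Ext groups of the second kind. Those groups vanish in odd degree, and
they are obtained from the bimodule maps by adjoining the $\chi_m$ and imposing only
the relations $d\omega_m=0$. After base change to any $A$, the cohomology is the
associated graded of the 2-category of Ext groups of the third kind. An example in
characteristic two shows that passing to the associated graded cannot be avoided in
general.

\bigskip

Odd floating dots obeying \eqref{eq_intro_slide}, and differentials acting on them,
were introduced by Naisse and Vaz \cite{NV1,NV2} in algebras of upward strands, in
order to categorify Verma modules. The reduction of arbitrary 2-morphisms to
endomorphisms of identities in Lemma~\ref{lem_reduction} is the argument of
\cite{Web}, which in turn draws on \cite{Rou}. In cohomological degree zero that
argument already yields Theorem~\ref{thm_main}. The main new step in positive degree
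is Proposition~\ref{prop_closed}, which evaluates closed diagrams even though
\eqref{eq_intro_slide} moves $\omega_m$ in one direction only.

At the weight $(1,\dots,1)$ our bimodules are Soergel bimodules. Diagrammatic
descriptions of their Ext groups of the first kind were given by Makisumi \cite{Mak}
in rank one and by Li \cite{Li} in rank two. At the same weight, the Ext algebra of
the second kind for the identity bimodule appears in the work of Abel and Hogancamp
on categorified Young symmetrizers \cite{AH}. The action of the quantum group
requires all partial flag varieties at once, and our proofs use it throughout.

\section{The 2-category $\Uo$}

Fix a commutative ring $\Bbbk$ and an integer $n\geq2$. Our 2-morphisms have an
internal degree and a cohomological degree. All degrees are allowed, so we omit
grading shifts of 1-morphisms. The interchange law holds with the Koszul sign for
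the cohomological degree. We write $\otimes$ for horizontal composition and use
juxtaposition for vertical composition. Diagrams are read from right to left and
from bottom to top.

\subsection{The 2-category $\U$}

We use the version of $\U$ with $\mathfrak{gl}_n$-weights from
\cite[Section 3]{MSV}. For $n=2$ it is the 2-category of \cite{Lau1,Lau2} up to
signs, the weight $(k,N-k)$ corresponding to $2k-N$. The objects are the
$\lambda\in\Z^n$. The 1-morphisms are words in
$\E_i\one_\lambda\colon\lambda\to\lambda+\alpha_i$ and
$\F_i\one_\lambda\colon\lambda\to\lambda-\alpha_i$, for $1\le i<n$, drawn as upward
and downward strands of color $i$. The 2-morphisms are generated by dots, crossings,
cups and caps, all of cohomological degree zero. The relations depend on $\lambda$
only through the differences and the parities of its entries. We need the following
properties, in which the signs will not matter.

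\begin{itemize}
\item[(U1)] Each word $Z$ has a biadjoint word $Z^*$, and isotopic diagrams are
equal. A dot $\xi$ has internal degree $2$. The cup and cap on
$\F_i\E_i\one_\lambda$ have degree $1+\lambda_i-\lambda_{i+1}$, and those on
$\E_i\F_i\one_\lambda$ have degree $1-\lambda_i+\lambda_{i+1}$.

\item[(U2)] Number upward strands from the left. Write $\xi_a$ for a dot on strand
$a$ and $\psi_a$ for the crossing of strands $a$ and $a+1$, with $\psi=\psi_1$. On
$\E_i\E_i$ we have
\[
 \psi^2=0,\qquad \psi\xi_1-\xi_2\psi=\xi_1\psi-\psi\xi_2=\id .
\]
On $\E_i\E_j$ with $i\ne j$, dots slide through $\psi$, and $\psi^2$ is
$\pm(\xi_1-\xi_2)$ if $|i-j|=1$ and $\id$ otherwise. On $\E_i\E_{i+1}\E_i$ we have
$\psi_1\psi_2\psi_1-\psi_2\psi_1\psi_2=\pm\id$.

\item[(U3)] The sideways crossings $\sigma\colon\E_i\F_j\to\F_j\E_i$ and
$\sigma'\colon\F_j\E_i\to\E_i\F_j$ have degree zero. For $i\neq j$ we have
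$\id=\pm\sigma'\sigma$. For $i=j$ this holds up to a sum of terms consisting of a
dotted cap, a bubble and a dotted cup.

\item[(U4)] Every closed diagram is a polynomial in dotted bubbles. For each
matching of the endpoints of two words $X,Y$, choose a diagram with the least number
of crossings and a point on each of its strands. These diagrams, with dots at the
chosen points and closed diagrams in the rightmost region, span $\U(X,Y)$.
\end{itemize}

Property (U4) is \cite[Propositions 3.6 and 3.11]{KL}. Its proof rewrites diagrams
without any division, so it is valid over $\Bbbk$.

For $f\colon ZX\to ZY$ we close the strands $Z$ on the left to obtain
\[
 \tr_Z(f)=(\mathrm{cap}\otimes\id_Y)(\id_{Z^*}\otimes f)(\mathrm{cup}\otimes\id_X)
 \colon X\to Y .
\]
By isotopy, the strands can be closed one at a time, a factor $\id_Z\otimes g$ can
be taken outside the trace, and an even factor $g\otimes\id$ can be moved from the
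bottom of $f$ to the top.

Let $b_i(u)$ be the series $\pm\sum_m\tr_{\E_i}(\xi^m)u^{-m-1}$, where the terms
with $m<0$ are the fake bubbles and the sign makes the series monic. It has degree
$\lambda_i-\lambda_{i+1}$. Bubbles of the other orientation are, up to sign, the
coefficients of $b_i(u)^{-1}$. So the coefficients of the $b_i(u)$ generate the
closed diagrams of $\U$.

Write $\E_\bk=\E_{k_1}\cdots\E_{k_r}$, and likewise $\F_\bl$. A word $\F_\bl\E_\bk$
is called {\em sorted}.

\begin{lem}[Sorting]\label{lem_sort}
The identity of a word $Z$ is a sum of 2-morphisms that factor through sorted words,
each having at most as many letters $\E$ as $Z$.
\end{lem}

\begin{proof}
Apply (U3) to a subword $\E_i\F_j$. Each resulting word is either shorter or has
fewer pairs consisting of an $\E$ to the left of an $\F$.
\end{proof}

\subsection{Floating dots}

\begin{defn}\label{def_Uo}
The 2-category $\Uo$ is obtained from $\U$ by adjoining to each $\End(\one_\lambda)$
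\begin{itemize}
\item elements $x_r$, $r\geq1$, of cohomological degree $0$ and internal degree $2r$,
\item elements $\omega_m$, $m\geq0$, of cohomological degree $1$ and internal degree
$2m-2\lambda_1$.
\end{itemize}
Put $x_0=1$. For $1\le j\le n$ define series $c_j(u)$ and closed diagrams
$\omega_{j,m}$ by
\begin{align*}
 c_1(u)&=\sum_{r\geq0}(-1)^rx_ru^{\lambda_1-r}, & c_{j+1}(u)&=c_j(u)/b_j(u),\\
 \omega_{1,m}&=\omega_m, & \omega_{j+1,m}&=\tr_{\E_j}(\omega_{j,0}\otimes\xi^m).
\end{align*}
The relations are that $x_r$ and $\omega_m$ pass freely through $\E_i$ for
$i\neq1$, and that
\begin{align}
 x_r\otimes\id_{\E_1}&=\id_{\E_1}\otimes x_r+\xi\otimes x_{r-1},\label{eq_xslide}\\
 \id_{\E_1}\otimes\omega_m&=\omega_{m+1}\otimes\id_{\E_1}-\omega_m\otimes\xi,
 \label{eq_wslide}\\
 \omega_{j,m}^2&=0.\label{eq_square}
\end{align}
\end{defn}

Thus $\omega_{j,m}$ is $\omega_0$ surrounded by concentric circles of colors
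$1,\dots,j-1$, with $m$ dots on the outer circle when $j>1$. Odd closed diagrams
anticommute, so \eqref{eq_square} is automatic when $2$ is invertible.

\begin{defn}\label{def_cyc}
For $N\geq0$, the {\em cyclotomic quotient} $\Uo_N$ has as objects the weights with
$\sum\lambda_j=N$. Its additional relations are that each $c_j(u)$ is a polynomial
in $u$, and that
\begin{equation}\label{eq_cyc}
 \sum_{r=0}^{\lambda_1}(-1)^rx_r\,\omega_{m+\lambda_1-r}=0\qquad(m\geq0).
\end{equation}
\end{defn}

Since $c_j(u)$ is monic of degree $\lambda_j$, we have $\one_\lambda=0$ in $\Uo_N$
whenever $\lambda$ has a negative entry.

Let $\V$ and $\V_N$ be the parts of $\Uo$ and $\Uo_N$ in cohomological degree zero,
and put $S_\lambda=\V(\one_\lambda,\one_\lambda)$. Relation \eqref{eq_xslide} can be
solved recursively for $\id\otimes x_r$, so the $x_r$ can be moved across any strand
in either direction. Hence (U4) holds for $\V$, with closed diagrams taken in
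$S_\lambda$. The algebra $S_\lambda$ is generated by the coefficients of the
$c_j(u)$, so it has no elements of negative degree.

\begin{lem}[Circle slide]\label{lem_circle}
Let $g$ be an endomorphism of $\E_l\one_\lambda$ in $\Uo$. If $l\neq i$, then
\[
 \tr_{\E_l}\big(\psi(\id_{\E_i}\otimes g)\psi\big)=\pm\,\id_{\E_i}\otimes\tr_{\E_l}(g).
\]
If $l=i$, this holds up to a sum of terms $b\otimes\xi^ag\xi^{a'}$ with
$b\in S_{\lambda+\alpha_i}$.
\end{lem}

\begin{proof}
By isotopy the left side is
$(\id_{\E_i}\otimes\mathrm{cap})(\sigma'\sigma\otimes g)(\id_{\E_i}\otimes\mathrm{cup})$.
Apply (U3) and straighten the zigzags in the extra terms.
\end{proof}

\begin{lem}[Floating dot slide]\label{lem_slide}
We have $\id_{\E_i}\otimes\omega_{j,m}=\pm\,\omega_{j,m}\otimes\id_{\E_i}$ for $i>j$,
and
\[
 \id_{\E_j}\otimes\omega_{j,m}=\pm(\omega_{j,m+1}\otimes\id_{\E_j}-\omega_{j,m}\otimes\xi).
\]
\end{lem}

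\begin{proof}
For $j=1$ these are defining relations. Let $i\geq j\geq2$. Lemma~\ref{lem_circle}
and the first claim for $j-1$ give
\[
 \id_{\E_i}\otimes\omega_{j,m}=\pm\tr_{\E_{j-1}}(\omega_{j-1,0}\otimes\xi_1^m\psi^2).
\]
Here $\psi^2$ is $\id$ if $i>j$, and is $\pm(\xi_1-\xi_2)$ if $i=j$.
\end{proof}

\subsection{Closed diagrams}

Let $L_\lambda$ be the $S_\lambda$-span of the $\omega_{j,m}$, and let
$P_\lambda\subset\End(\one_\lambda)$ be the algebra generated by $S_\lambda$ and
$L_\lambda$. We will show that $P_\lambda$ contains every closed diagram.

The first step is to bring all odd dots of a diagram to one place. Let $\Omega_\mu$
be the $\Bbbk$-algebra generated by the $\omega_m$ in $\End(\one_\mu)$. For a word
$Z\colon\lambda\to\mu$ and $z\in\Omega_\mu$, let
\[
 \kappa_Z(z)=(\id_{Z^*}\otimes z\otimes\id_Z)\,\mathrm{cup}\colon\one_\lambda\to Z^*Z
\]
be the diagram of nested cups with $z$ in the innermost region.

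\begin{lem}[Gathering]\label{lem_gather}
Every 2-morphism $\one_\lambda\to X$ of $\Uo$ is a sum of terms $v\,\kappa_Z(z)$
with $v$ in $\V$. Each such term is a sum of terms $v'\kappa_{\E_\bk}(z')$ with $v'$
in $\V$, where the length of $\bk$ is at most the number of letters $\E$ in $Z$.
\end{lem}

\begin{proof}
The defining relations move an element of $\Omega$ to the left across an upward
strand, at the cost of dots on that strand. After rotation they move it to the right
across a downward strand. So elements of $\Omega$ in the two outer regions of a
sorted word $\F_\bl\E_\bk$ can be moved into the region between $\F_\bl$ and
$\E_\bk$.

Call a 2-morphism {\em gathered} if it is a sum of terms $v\,\kappa_Z(z)$. The
zigzag relation gives
\begin{equation}\label{eq_drag}
 \id_Y\otimes z\otimes\id_Z
 =(\id_Y\otimes\mathrm{cap}\otimes\id_Z)\big(\id_{YZ}\otimes\kappa_Z(z)\big).
\end{equation}
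Hence any $v_1(\id_Y\otimes z\otimes\id_Z)v_2\colon\one_\lambda\to X$ with $v_1,v_2$
in $\V$ is gathered.

Now let $f$ be gathered. By \eqref{eq_drag}, the composite
$(\id_Y\otimes\omega_m\otimes\id_W)f$ is a sum of terms
$\pm v\big(\kappa_Z(z)\otimes\kappa_W(\omega_m)\big)$. In such a term $z$ and
$\omega_m$ lie on the two sides of the identity of $ZW^*$. Factor this identity
through sorted words, and move $z$ and $\omega_m$ into the middle region. The result
is gathered. The first claim follows by induction on the number of odd dots.

For the second claim, factor $\id_Z$ through sorted words as in
Lemma~\ref{lem_sort}, and slide the lower factor around the cups. This replaces $Z$
by words $\F_\bl\E_\bk$. Then move $z$ across $\F_\bl$ and absorb the inner cups
into $v'$.
\end{proof}

For a strand $\E_i\one_\lambda$, let $V$ be its endomorphism algebra in $\V$. By
(U4) it is spanned by the elements $\xi^a\otimes b$ with $b\in S_\lambda$. Put
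\[
 M_i=V\otimes L_\lambda+\omega_{i,0}\otimes V\;\subset\;\End(\E_i\one_\lambda).
\]
This space is stable under composition with $V$, and
$\tr_{\E_i}(M_i)\subset L_\lambda$ by the definition of $\omega_{i+1,m}$. The next
two lemmas hold for all $\lambda$.

\begin{lem}[Curls]\label{lem_curl}
For every endomorphism $f$ of $\E_i\E_i\one_\lambda$ in $\V$ we have
$\tr_{\E_i}(\omega_{i,0}\otimes f)\in M_i$.
\end{lem}

\begin{proof}
By (U4) and the relation $\id=\xi_1\psi-\psi\xi_2$, the element $f$ is an
$S_\lambda$-linear combination of terms $\xi_1^a\xi_2^b\psi\xi_2^{b'}$. Dots on the
second strand come out of the trace, so we may take $f=\xi_1^a\psi$.

Let $w=\id\otimes\omega_{i,0}\otimes\id$. By Lemma~\ref{lem_slide},
$w=\pm(\omega_{i,1}\otimes\id-\omega_{i,0}\otimes\xi_1)$. This is a polynomial in
$\xi_1$ whose coefficients lie in the leftmost region and so commute with $\psi$.
For such polynomials $h(\xi_1,\xi_2)$, (U2) gives $\psi h\psi=\partial(h)\psi$,
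where $\partial$ is the divided difference. The Leibniz rule for $\partial$ yields
\[
 \psi\,w\xi_2^a\,\psi=\mp\,\omega_{i,0}\otimes\xi_1^a\psi+w\,\partial(\xi_2^a)\psi .
\]
Apply $\tr_{\E_i}$. In the last term $w$ comes out of the trace, which leaves an
element of $\omega_{i,0}\otimes V$. By Lemma~\ref{lem_circle} with
$g=\omega_{i,0}\otimes\xi^a$, the trace of the left side lies in
$\pm\id\otimes\omega_{i+1,a}+\omega_{i,0}\otimes V$. Both belong to $M_i$.
\end{proof}

\begin{lem}[Crossing a strand]\label{lem_strand}
We have $L_{\lambda+\alpha_i}\otimes\id_{\E_i}\subset M_i$.
\end{lem}

\begin{proof}
We use descending induction on $i$. We first claim that
\begin{equation}\label{eq_claim}
 \tr_{\E_l}\big(\psi(g\otimes\xi^m)\psi\big)\in M_i
 \qquad\text{for $l>i$ and $g\in M_i$},
\end{equation}
where $g\otimes\xi^m$ acts on $\E_i\E_l$. Suppose that $g=\omega_{i,0}\otimes v$ with
$v\in V$. Then $\omega_{i,0}$ passes through $\E_l$ by Lemma~\ref{lem_slide} and
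leaves the trace, so we get an element of $\omega_{i,0}\otimes V$. Suppose instead
that $g=\xi^a\otimes z$ with $z\in L_{\lambda+\alpha_l}$. By Lemma~\ref{lem_circle}
the trace is $\pm\xi^a\otimes\tr_{\E_l}(z\otimes\xi^m)$. By induction
$z\otimes\xi^m\in M_l$, so its trace lies in $L_\lambda$. This proves
\eqref{eq_claim}.

It remains to show that $\omega_{j,m}\otimes\id_{\E_i}\in M_i$, and we do so by
induction on $j$. For $j\le i$ it follows from Lemma~\ref{lem_slide}, using
induction on $m$ when $j=i$. For $j=i+1$ it is Lemma~\ref{lem_curl} with
$f=\xi_1^m$.

For $j=i+2$, the last relation in (U2) gives
\[
 \omega_{i+2,m}\otimes\id_{\E_i}
 =\pm\tr_{\E_i\E_{i+1}}\big(\omega_{i,0}\otimes
 \xi_2^m(\psi_1\psi_2\psi_1-\psi_2\psi_1\psi_2)\big).
\]
In the first term move the lowest $\psi_1$ around the trace. We obtain
$\tr_{\E_{i+1}\E_i}(\omega_{i,0}\otimes f)$ with $f$ in $\V$. Now $\omega_{i,0}$
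passes through $\E_{i+1}$, and Lemma~\ref{lem_curl} applies to $\tr_{\E_{i+1}}(f)$.
The second term has the form \eqref{eq_claim} with $l=i+1$ and
$g=\tr_{\E_i}(\omega_{i,0}\otimes\psi)$, and $g\in M_i$ by Lemma~\ref{lem_curl}.

For $j>i+2$ put $l=j-1$. Then $\psi^2=\id$ on $\E_l\E_i$, so
$\omega_{j,m}\otimes\id_{\E_i}$ has the form \eqref{eq_claim} with
$g=\omega_{l,0}\otimes\id_{\E_i}$. This $g$ lies in $M_i$ by induction on $j$.
\end{proof}

\begin{prop}[Reduction to circles]\label{prop_closed}
In $\Uo$ we have $\End(\one_\lambda)=P_\lambda$.
\end{prop}

\begin{proof}
Put $Q_i=V\otimes P_\lambda+\omega_{i,0}\otimes V\otimes P_\lambda$. Since
$\omega_{i,0}^2=0$, this is a subalgebra of $\End(\E_i\one_\lambda)$. It has three
properties:
\begin{equation}\label{eq_Q}
 P_{\lambda+\alpha_i}\otimes\id\subset Q_i,\qquad
 \tr_{\E_i}(Q_i)\subset P_\lambda,\qquad
 \tr_{\E_i}\big((Q_i\otimes\id_{\E_i})\psi\big)\subset Q_i .
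\end{equation}
The first follows from Lemma~\ref{lem_strand}, and the second from the definition of
$\omega_{i+1,m}$. In the third, the factor from $P_{\lambda+\alpha_i}$ lies between
the two strands and above $\psi$. It comes out of the trace and is covered by the
first property. What remains lies in $V+M_i$ by Lemma~\ref{lem_curl}.

By Lemma~\ref{lem_gather}, a closed diagram is a sum of terms
$\tr_{\E_\bk}(z\otimes f)$ with $z\in\Omega_\mu$ and $f$ in $\V$. If $\bk$ is empty
such a term lies in $P_\lambda$. So it suffices to prove that
\[
 \tr_{\E_\bk}\big((g\otimes\id)f\big)\in P_\lambda
 \qquad\text{for $g\in Q_{k_1}$ and $f\in\V(\E_\bk,\E_\bk)$}.
\]
We use induction on the length of $\bk$. Every permutation has a reduced expression
in which the first simple transposition occurs at most once. By (U4) we may
therefore assume that $f=\id\otimes f'$ or
$f=(\id\otimes f')\psi_1(\id\otimes f'')$, after absorbing dots on the first strand
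into $g$.

In the first case, closing the first strand gives $z'\otimes f'$ with
$z'=\tr_{\E_{k_1}}(g)$. We conclude by the first two properties in \eqref{eq_Q} and
induction. In the second case, the leftmost strand has color $k_1$ both above and
below $\psi_1$, so both strands of this crossing have color $k_1$. By the third
property, closing the first strand gives $f'(g'\otimes\id)f''$ with
$g'\in Q_{k_1}$. Move $f'$ around the trace and apply the inductive hypothesis.
\end{proof}

\section{Iterated flag varieties}

Fix $N\geq0$. In this section all weights have $\sum\lambda_j=N$. If no entry of
$\lambda$ is negative, then $H_\lambda=H^*_{GL(N)}(Fl_\lambda;\Bbbk)$ is the
polynomial ring on the non-leading coefficients of monic polynomials
$c_1(u),\dots,c_n(u)$ of degrees $\lambda_1,\dots,\lambda_n$. For other weights we
put $H_\lambda=0$. Write
\[
 c(u)=c_1(u)\cdots c_n(u)=u^N+\sum_{m<N}\gamma_mu^m,\qquad
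 K=\Bbbk[\gamma_0,\dots,\gamma_{N-1}].
\]
Each $H_\lambda$ is a free $K$-module of finite rank.

\subsection{Bimodules and their Ext groups}

Suppose that $H_\lambda$ and $H_{\lambda+\alpha_i}$ are nonzero, and denote the Chern
polynomials of the latter by $c_j^+$. The equivariant cohomology of the one step
flag variety joining them is
\[
 C=H_\lambda[\xi]/\big(c_{i+1}(\xi)\big)=H_{\lambda+\alpha_i}[\xi]/\big(c_i^+(\xi)\big),
\]
where
\[
 c_i^+=(u-\xi)c_i,\qquad c_{i+1}=(u-\xi)c_{i+1}^+,\qquad
 c_j^+=c_j\quad(j\neq i,i+1).
\]
It is the polynomial ring on $\xi$ and the non-leading coefficients of $c_{i+1}^+$
and of the $c_j$ with $j\ne i+1$. We put $C=0$ if one of the two rings is zero.

\begin{thm}[{\cite{Lau2}, \cite[Section 6]{KL}, \cite[Section 4]{MSV}}]\label{thm_known}
There is a 2-functor $\Gamma_N^G$ from $\U$ to bimodules that sends $\lambda$ to
$H_\lambda$, and sends $\E_i\one_\lambda$ and $\one_\lambda\F_i$ to $C$. A dot acts
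by multiplication by $\xi$, and $b_i(u)$ acts by $c_i(u)/c_{i+1}(u)$.
\end{thm}

The references work over a field. Their formulas have integer coefficients and the
integral bimodules are torsion free. So the theorem over $\Q$ implies it over $\Z$,
and hence over $\Bbbk$.

We use the same letter for a word and for its bimodule. These bimodules are free of
finite rank on either side, and the left and right actions of $K$ on them agree.

\begin{defn}
The 2-category $\EF$ has weights as objects and words as 1-morphisms. For
$X,Y\colon\lambda\to\mu$, the space $\EF(X,Y)$ is the first group in
\eqref{eq_three}. For a commutative $K$-algebra $A$, the 2-category $\EF^A$ is
defined in the same way using the third group in \eqref{eq_three}. In particular,
$\EF^K$ is given by the second group.
\end{defn}

Vertical composition is the Yoneda product. Horizontal composition is induced by
tensoring with the bimodules, which is an exact operation.

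\subsection{Vector fields}

Let $T_\lambda$ be the module of $\Bbbk$-linear derivations of $H_\lambda$. Since
$H_\lambda$ is a polynomial ring, the Koszul resolution gives an isomorphism of
algebras
\begin{equation}\label{eq_HKR}
 \EF(\one_\lambda,\one_\lambda)\cong\textstyle\bigwedge_{H_\lambda}T_\lambda .
\end{equation}
A derivation $D$ corresponds to the extension $H_\lambda[\epsilon]/(\epsilon^2)$ in
which the left action is $a\mapsto a+\epsilon Da$ and the right action is the usual
one.

For $p\in H_\lambda[u]$, let $D_j(p)$ be the derivation that sends $c_j(u)$ to the
remainder of $p$ modulo $c_j(u)$ and kills the other Chern polynomials. The
$D_j(u^m)$ with $m<\lambda_j$ form a basis of $T_\lambda$. For
$p=\sum p_mu^m\in C[u]$ we define elements of $\Ext^1(C,C)$ by placing these vector
fields on either side of an upward strand:
\[
 D_j^+(p)=\sum_mD_j(u^m)\otimes p_m,\qquad D_j(p)=\sum_mp_m\otimes D_j(u^m).
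\]

\begin{prop}[Vector field slide]\label{prop_vector}
On $\E_i\one_\lambda$ we have
\[
 D_j^+(p)=D_j(p)\quad(j\neq i,i+1),\qquad
 D_i^+\big((u-\xi)p\big)=D_i(p),\qquad
 D_i^+(c_i)=D_{i+1}(c_{i+1}^+).
\]
\end{prop}

\begin{proof}
Given derivations $\delta^+\colon H_{\lambda+\alpha_i}\to C$ and
$\delta\colon H_\lambda\to C$, let the two rings act on $C[\epsilon]/(\epsilon^2)$
through $a\mapsto a+\epsilon\delta^+a$ and $b\mapsto b+\epsilon\delta b$. The class
$e(\delta^+,\delta)\in\Ext^1(C,C)$ of this bimodule depends $C$-linearly on the
pair. In the extension defining \eqref{eq_HKR}, the map $1-\epsilon D$ converts the
deformation of the left action by $D$ into a deformation of the right action by
$-D$. Therefore $D\otimes\id=e(D,0)$ and $\id\otimes D=-e(0,D)$.

If $\delta^+$ and $\delta$ are the restrictions of one derivation $\tilde\delta$ of
$C$, then $1+\epsilon\tilde\delta$ splits the extension, and so
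$e(\delta^+,0)=-e(0,\delta)$. For the first two identities, let $\tilde\delta$ send
$c_j$, respectively $c_i$, to the remainder of $p$ and kill the other polynomial
generators of $C$. For the third, take $\tilde\delta=-\partial/\partial\xi$.
\end{proof}

\subsection{Cohomology operators}

In this subsection $\Bbbk=\Z$. Let $\chi_0,\dots,\chi_{N-1}$ be variables of
cohomological degree $2$, with $\chi_m$ in internal degree $2m-2N$. For a
$K$-algebra $B$, let
\[
 \chi\colon B[u]\to B[\chi]:=B[\chi_0,\dots,\chi_{N-1}]
\]
be the $B$-linear map that kills the multiples of $c(u)$ and sends $u^m$ to $\chi_m$
for $m<N$. Let $\T_\lambda=(\bigwedge T_\lambda)[\chi]$ be the Koszul complex over
$H_\lambda[\chi]$ with differential
\begin{equation}\label{eq_koszul}
 dD=\sum_mD(\gamma_m)\chi_m,\qquad\text{that is,}\qquad dD_j(p)=\chi(p\,c/c_j).
\end{equation}
It is the direct sum of the subcomplexes $\T_\lambda^{(s)}$ in which the exterior
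degree and the degree in the $\chi_m$ add up to $s$.

\begin{lem}[Exactness]\label{lem_exact}
For every commutative ring $R$, the cohomology of $\T_\lambda\otimes_\Z R$ is
concentrated in exterior degree zero.
\end{lem}

\begin{proof}
First let $R$ be an algebraically closed field. We have the Koszul complex of $N$
functions on an affine space of dimension $2N$, so it is enough to show that their
zero locus has dimension at most $N$.

A point of this locus consists of monic polynomials $c_1,\dots,c_n$ and a linear
form $\chi$ on $R[u]/(c)$ that vanishes on the ideal generated by the $c/c_j$. This
ideal is generated by $c/\ell$, where $\ell$ is the least common multiple of the
$c_j$, so it has dimension $\deg\ell$. Suppose that $c$ has exactly $r$ distinct
roots. Then $\deg\ell\geq r$, so $\chi$ varies in a space of dimension at most
$N-r$. The tuples $(c_j)$ with $r$ distinct roots form a set of dimension at most
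$r$. This gives the bound.

In each internal degree, $\T^{(s)}_\lambda$ is a bounded complex of finitely
generated free abelian groups. We have shown that over every field its cohomology is
concentrated in the last term. Hence it is a resolution of a free abelian group, and
remains a resolution after tensoring with any $R$.
\end{proof}

\begin{prop}\label{prop_tate}
There are classes $\chi_m\in\EF^K(\one_\lambda,\one_\lambda)$ of cohomological
degree two such that $\chi_m\otimes\id_X=\id_X\otimes\chi_m$ for every word $X$. The
complex $\RHom_{H_\lambda\otimes_KH_\lambda}(H_\lambda,H_\lambda)$ is represented by
$\T_\lambda$, and these classes induce an isomorphism of algebras
\[
 H_\lambda[\chi]/(dT_\lambda)\cong\EF^K(\one_\lambda,\one_\lambda).
\]
\end{prop}

\begin{proof}
The ring $H_\mu\otimes_KH_\lambda$ is the quotient of $H_\mu\otimes H_\lambda$ by the
regular sequence $f_m=\gamma_m\otimes1-1\otimes\gamma_m$. We recall the operators of
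Eisenbud \cite[Section 1]{Eis}. Take a free resolution of a module $X$ over the
quotient, lift its differential to a map $\tilde d$ of free modules over
$H_\mu\otimes H_\lambda$, and write $\tilde d^{\,2}=\sum f_mt_m$. Then $t_m$ induces
a class $\chi_m(X)\in\Ext^2(X,X)$ that is independent of all choices.

Tensoring a resolution of $H_\lambda$ and its lift with the bimodule of a word $X$
gives a free resolution of $X$ and a lift of it. The equation for $\tilde d^{\,2}$
is preserved because the $\gamma_m$ commute with $X$. Hence
$\chi_m(X)=\id_X\otimes\chi_m(H_\lambda)$. In the same way
$\chi_m(X)=\chi_m(H_\mu)\otimes\id_X$.

Let $y_1,\dots,y_N$ be polynomial generators of $H_\lambda$. Put
$z_a=y_a\otimes1-1\otimes y_a$ and write $f_m=\sum_aJ_{ma}z_a$. Modulo the $z_a$ we
have $J_{ma}=\partial\gamma_m/\partial y_a$. Both $(f_m)$ and $(z_a)$ are regular
sequences. By a theorem of Tate \cite[Theorem 4]{Tate}, a free resolution of
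$H_\lambda$ over $H_\lambda\otimes_KH_\lambda$ is therefore obtained by adjoining
exterior variables $\eta_a$ and divided power variables $\zeta_m$, with
\[
 d\eta_a=z_a,\qquad d\zeta_m=\sum_aJ_{ma}\eta_a .
\]
The same formulas define a lift, for which $t_m=\partial/\partial\zeta_m$. The
complex of maps from this resolution to $H_\lambda$ is $\T_\lambda$, and $t_m$ acts
on it as multiplication by $\chi_m$. Now apply Lemma~\ref{lem_exact}.
\end{proof}

\section{Derived representations of $\Uo$}

\subsection{Defining the 2-functor $\Gamma^\omega_N$}

The ring $\Bbbk$ is again arbitrary. We extend $\Gamma_N^G$ by sending the series
$c_1(u)$ to the Chern polynomial $c_1(u)$, and $\omega_m$ to $D_1(u^m)$.

\begin{prop}\label{prop_functor}
These assignments define a 2-functor $\Gamma_N^\omega\colon\Uo_N\to\EF$. It sends
each series $c_j(u)$ to the Chern polynomial $c_j(u)$, and it sends the elements
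$\omega_{j,m}$ with $m<\lambda_j$ to a basis of $T_\lambda$.
\end{prop}

\begin{proof}
The relations for the $x_r$ express $c_1^+$ in terms of $c_1$. The sliding relations
for the $\omega_m$ are cases of Proposition~\ref{prop_vector}, and \eqref{eq_square}
holds by \eqref{eq_HKR}. The claim about $c_j(u)$ follows from
Theorem~\ref{thm_known}, and \eqref{eq_cyc} says that $D_1(u^mc_1)=0$. So
$\Gamma_N^\omega$ is well defined.

For the last claim we show by induction on $j$ that
\begin{equation}\label{eq_triangular}
 \Gamma_N^\omega(\omega_{j,m})\in\pm D_j(u^m)+\sum_{l<j}D_l(H_\lambda[u]).
\end{equation}
Assume this for $j=i$ and all weights. If $\lambda_{i+1}=0$, then both
$\Gamma_N^\omega(\omega_{i+1,m})$ and $D_{i+1}$ vanish, so let $\lambda_{i+1}>0$. By
Proposition~\ref{prop_vector}, the vector fields $D_l$ with $l<i$ slide out of a
circle of color $i$. It remains to compute $\tr_{\E_i}(aD_i^+(1))$ for $a=\xi^m$.

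For $a\in C$, written as a polynomial in $\xi$ over $H_\lambda$, let $\int a$ be the
coefficient of $u^{-1}$ in $a(u)/c_{i+1}(u)$. By Theorem~\ref{thm_known} we have
$\tr_{\E_i}(a)=\pm\int a\,c_i(\xi)$, with a sign independent of $a$. Write
$c_i(u)=c_i(\xi)+(u-\xi)h(u)$. Proposition~\ref{prop_vector} gives
\[
 c_i(\xi)D_i^+(1)=D_{i+1}(c_{i+1}^+)-D_i(h).
\]
Consequently, with $\int$ applied to each coefficient,
\[
 \pm\tr_{\E_i}\big(aD_i^+(1)\big)
 =D_{i+1}\Big(\int a\,c_{i+1}^+\Big)-D_i\Big(\int a\,h\Big)
\]
for all $a$ in the ideal $c_i(\xi)C$. This ideal contains the resultant of $c_i$ and
$c_{i+1}$. The resultant is a product of differences of Chern roots, so it is not a
zero divisor in $H_\lambda$. Both sides are $H_\lambda$-linear in $a$ and take values
in the free module $T_\lambda$, so the formula holds for all $a\in C$.

Finally, $\xi^mc_{i+1}^+\equiv u^mc_{i+1}^+$ modulo $c_{i+1}(u)$. Moreover
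$\int c_{i+1}^+=1$, because $c_{i+1}^+=(c_{i+1}(u)-c_{i+1}(\xi))/(u-\xi)$ is monic of
degree $\lambda_{i+1}-1$ in $\xi$. This proves \eqref{eq_triangular} for $j=i+1$.
\end{proof}

\subsection{A presentation of $\EF$}

\begin{lem}[Reduction to identities, after \cite{Web}]\label{lem_reduction}
Let $\mathcal C$ be a 2-category that receives a 2-functor from the part of $\U$
with $\sum\lambda_j=N$. Suppose that $\one_\lambda=0$ in $\mathcal C$ whenever
$\lambda$ has a negative entry. For any words $X,Y$, the space $\mathcal C(X,Y)$ is
a retract of a finite direct sum of spaces $\mathcal C(\one_\mu,\one_\mu)$. The
inclusion and the retraction are given by composing horizontally and vertically with
2-morphisms of $\U$ that do not depend on $\mathcal C$.
\end{lem}

\begin{proof}
By biadjointness we may take $X=\one_\lambda$. We use descending induction on
$\lambda$ in the dominance order, over the finitely many weights without negative
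entries. By Lemma~\ref{lem_sort} we may assume that $Y=\F_\bl\E_\bk$. If $\bk$ is
empty then $Y=\one_\lambda$. Otherwise $\E_\bk$ takes $\lambda$ to a higher weight
$\mu$, and the rotation
\begin{equation}\label{eq_rot}
 \rho(f)=(\id\otimes\mathrm{cap})(\id_{\E_\bk}\otimes f\otimes\id_{\E_\bk^*})\,\mathrm{cup}
\end{equation}
is an isomorphism
$\mathcal C(\one_\lambda,\F_\bl\E_\bk)\to\mathcal C(\one_\mu,\E_\bk\F_\bl)$. The
target is zero if $\mu$ has a negative entry, and is covered by the inductive
hypothesis otherwise.
\end{proof}

A retract of an isomorphism is an isomorphism. So a 2-functor between two such
2-categories that is compatible with $\U$ is bijective on all 2-morphisms once it is
bijective on each $\End(\one_\mu)$.

\begin{thm}\label{thm_main}
For all $n\geq2$, $N\geq0$ and every commutative ring $\Bbbk$, the 2-functor
$\Gamma_N^\omega\colon\Uo_N\to\EF$ is an isomorphism. That is, for all words
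$X,Y\colon\lambda\to\mu$,
\[
 \Uo_N(X,Y)\cong\Ext^*_{H_\mu\otimes H_\lambda}(X,Y).
\]
\end{thm}

\begin{proof}
The algebra $\V_N(\one_\lambda,\one_\lambda)$ is generated by the $N$ non-leading
coefficients of the polynomials $c_j(u)$, and these map to free generators of
$H_\lambda$. By Lemma~\ref{lem_reduction}, $\Gamma_N^\omega$ is an isomorphism in
cohomological degree zero.

In particular, $c_{j+1}(\xi)=0$ holds on $\E_j\one_\lambda$ in $\Uo_N$. So every
$\omega_{j+1,m}$ is an $H_\lambda$-linear combination of those with
$m<\lambda_{j+1}$. Relation \eqref{eq_cyc} gives the same statement for
$\omega_{1,m}$. By Proposition~\ref{prop_closed} and \eqref{eq_square}, the exterior
algebra over $H_\lambda$ on the $\omega_{j,m}$ with $m<\lambda_j$ maps onto
$\Uo_N(\one_\lambda,\one_\lambda)$. The composite of this map with $\Gamma_N^\omega$
is an isomorphism, by Proposition~\ref{prop_functor} and \eqref{eq_HKR}. Hence
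$\Gamma_N^\omega$ is bijective on $\End(\one_\lambda)$, and
Lemma~\ref{lem_reduction} completes the proof.
\end{proof}

\subsection{The relations that hold for all $N$}

Adding $(2,\dots,2)$ to the label of every region defines an automorphism $\Sigma$
of $\Uo$. It preserves the $\mathfrak{sl}_n$-weights and increases $N$ by $2n$. We
write $\Gamma^\omega$ for $\Gamma^\omega_N$, with $N$ determined by the labels.

\begin{thm}\label{thm_all}
In $\Uo$, the algebra $\End(\one_\lambda)$ is the tensor product of the polynomial
algebra on the non-leading coefficients of the $c_j(u)$ and the exterior algebra on
the $\omega_{j,m}$. If a 2-morphism $f$ of $\Uo$ satisfies
$\Gamma^\omega\Sigma^t(f)=0$ for all large $t$, then $f=0$.
\end{thm}

\begin{proof}
The stated tensor product maps onto $\End(\one_\lambda)$ by
Proposition~\ref{prop_closed}. A nonzero element of it involves finitely many
generators, so by Proposition~\ref{prop_functor} its image under
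$\Gamma^\omega\Sigma^t$ is nonzero for large $t$. This proves the first claim, and
the second for closed diagrams.

The 2-morphisms $f$ in the second claim form an ideal $\mathcal I$ for both
compositions. It is homogeneous, since $\Sigma$ shifts the internal degree by a
multiple of the cohomological degree. Suppose that $\mathcal I\ne0$. Choose a
nonzero homogeneous $f_0\in\mathcal I(\one_\lambda,Y)$, with $Y$ as short as
possible among all choices of $\lambda$ and $Y$. Then $Y$ is not empty.

If $Y$ contains a subword $\E_i\F_j$, then every dotted cap on it kills $f_0$, by
minimality. So (U3) shows that $\sigma f_0\neq0$. We may therefore assume that
$Y=\F_\bl\E_\bk$. Let $\nu\ne0$ be the weight of $\E_\bk$. Apply the rotation
\eqref{eq_rot} and sort again with sideways crossings. Repeating this gives nonzero
elements
\[
 f_s\in\mathcal I(\one_{\lambda+s\nu},\F_\bl\E_\bk),\qquad s\geq0 .
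\]
By (U1), the cup and the cap in \eqref{eq_rot} each have degree
$\frac12(|\lambda|^2-|\mu|^2)$, where $|\cdot|$ is the Euclidean norm. Thus $f_s$
has internal degree
\begin{equation}\label{eq_quadratic}
 \deg f_0+|\lambda|^2-|\lambda+s\nu|^2 .
\end{equation}

On the other hand, write $f_0$ as a finite sum of terms $v\,\kappa_Z(z)$. Rotation
turns such a term into a term $v'\kappa_{Z\E_\bk^*}(z)$, which does not change the
number of letters $\E$ in the subscript. By Lemma~\ref{lem_gather}, $f_s$ is
therefore a sum of terms $v\,\kappa_W(z)$ in which $W$ ranges over a finite set of
words independent of $s$. The number of odd dots in $z$ is also independent of $s$.
The degrees of the $\omega_m$, of the cups, and of the finitely many minimal
diagrams in (U4) are all bounded below by affine functions of $s$. Dots and elements
of $S_{\lambda+s\nu}$ have nonnegative degree. So $\deg f_s$ is bounded below by an
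affine function of $s$, which contradicts \eqref{eq_quadratic}.
\end{proof}

\subsection{The differential and change of base}

We now take $\Bbbk=\Z$. Other coefficient rings will enter through the $K$-algebra
$A$. By Theorem~\ref{thm_main}, the elements of $K$ pass through all strands of
$\Uo_N$, so $\Uo_N$ is $K$-linear.

\begin{defn}
The dg 2-category $\Udg$ has 2-morphisms $\Uo_N(X,Y)\otimes\Z[\chi]$. Its
differential is a derivation for both compositions, vanishes on $\V_N[\chi]$, and is
given on floating dots by
\[
 d\omega_m=\chi(u^mc_2\cdots c_n).
\]
\end{defn}

This respects the relations. The polynomial $c_2\cdots c_n=c/c_1$ passes through
$\E_i$ for $i\ne1$. On $\E_1$ we have $c/c_1=(u-\xi)c/c_1^+$, which matches
\eqref{eq_wslide}. The left side of \eqref{eq_cyc} is sent to $\chi(u^mc)=0$. Lastly
$d(z^2)=0$ for any odd closed diagram $z$, since $dz$ commutes with $z$.

\begin{lem}\label{lem_dg}
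The isomorphism of Theorem~\ref{thm_main} identifies the complex
$\Udg(\one_\lambda,\one_\lambda)$ with $\T_\lambda$.
\end{lem}

\begin{proof}
We check \eqref{eq_koszul} by induction on $j$. For $j=1$ it is the definition.
Assume it for $j=i$ and all weights, and let $\lambda_{i+1}>0$. Apply $d$ to the
last identity of Proposition~\ref{prop_vector}. In $C[\chi]$ we obtain
\[
 dD_{i+1}(c_{i+1}^+)=\chi(c_i\,c/c_i^+)=\chi(c_{i+1}^+\,c/c_{i+1}).
\]
The coefficients of $c_{i+1}^+(u)$ form a basis of $C$ over $H_\lambda$. Comparing
coordinates in this basis gives $dD_{i+1}(u^m)=\chi(u^mc/c_{i+1})$ for
$m<\lambda_{i+1}$.
\end{proof}

\begin{thm}\label{thm_rel}
Let $A$ be a commutative $K$-algebra.
\begin{enumerate}
\item The 2-category $\EF^A$ has a filtration that is finite in each cohomological
degree and compatible with both compositions, and there is an isomorphism of
2-categories
\[
 \operatorname{gr}\EF^A\;\cong\;H^*(\Udg\otimes_KA).
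\]
\item Suppose that $A$ is flat over $K\otimes R$ for some commutative ring $R$. This
includes $GL(N)$-equivariant and torus equivariant cohomology with any coefficients.
Then $\EF^A$ vanishes in odd cohomological degree, and
\[
 \EF^A\;\cong\;H^*(\Udg\otimes_KA)\;=\;
 (\V_N\otimes_KA)[\chi]\big/\big\langle\,\chi(u^mc_2\cdots c_n)\;:\;m\geq0\,\big\rangle ,
\]
where the brackets denote the ideal generated under both compositions.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemmas~\ref{lem_reduction} and~\ref{lem_dg}, the complex of $K$-modules
$\Udg(X,Y)$ is a retract of a finite sum of complexes $\T_\mu$. Hence its terms are
projective over $K$. By Lemma~\ref{lem_exact}, for $A$ as in part 2 the cohomology
of $\Udg\otimes_KA$ is concentrated in the part without odd dots. In that part the
image of $d$ is the ideal generated by the $d\omega_m$. This proves the equality in
part 2.

Next take $A=K$. Proposition~\ref{prop_tate} gives a 2-functor
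$\V_N[\chi]\to\EF^K$ that kills the $d\omega_m$. The induced 2-functor
$H^*(\Udg)\to\EF^K$ is bijective on each $\End(\one_\lambda)$, so it is an
isomorphism by Lemma~\ref{lem_reduction}. Write $\mathcal H^{r}$ for the part of
$\EF^K(X,Y)$ in cohomological degree $r$. We have shown that $\mathcal H^r=0$ for
odd $r$, and that the part of $\Udg(X,Y)$ of total degree $s$ in the $\omega_m$ and
$\chi_m$ is a projective resolution of $\mathcal H^{2s}$ over $K$. Both compositions
lift to these resolutions. Therefore, for any $A$,
\begin{equation}\label{eq_tor}
 H^r\big(\Udg(X,Y)\otimes_KA\big)=\bigoplus_s\Tor^K_{2s-r}(\mathcal H^{2s},A),
\end{equation}
and the compositions on the left are the usual products on $\Tor$.

Now let $\R(X,Y)=\RHom_{H_\mu\otimes_KH_\lambda}(X,Y)$, an object of the derived
category of $K$. All our rings and bimodules are free of finite rank over $K$. So
the bar resolution represents $\R(X,Y)$ by a complex of free $K$-modules whose tensor
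product with $A$ computes $\EF^A(X,Y)$. Since $K$ has finite global dimension, this
is the derived tensor product. Composing and tensoring maps of resolutions lifts both
compositions to pairings $\R\otimes^L_K\R\to\R$, and these commute with base change.

In particular, the maps of Lemma~\ref{lem_reduction} lift to the derived category.
Their composite is the identity on cohomology and so is invertible. Thus
$\R=\R(X,Y)$ is a retract of a finite sum of complexes $\T_\mu$. Each $\T_\mu^{(s)}$
has cohomology only in degree $2s$, so the connecting morphisms
\[
 \mathcal H^{2s}[-2s]\longrightarrow(\tau_{\le2s-2}\R)[1]
\]
of the canonical truncations vanish when $\R$ is replaced by $\T_\mu$. By naturality
they vanish for $\R$. It follows that the groups
$F_s=H^r(\tau_{\le2s}\R\otimes_K^LA)$ form an increasing chain with
\[
 F_s/F_{s-1}=\Tor^K_{2s-r}(\mathcal H^{2s},A).
\]
As $K$ has finite global dimension, $F_s=H^r(\R\otimes^L_KA)$ for large $s$.

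The complex $\tau_{\le2s}\R\otimes_K^L\tau_{\le2s'}\R$ has no cohomology above degree
$2s+2s'$. So the restriction of either pairing to it factors uniquely through
$\tau_{\le2s+2s'}\R$, compatibly with the product on top cohomology. Hence the
filtration respects both compositions, and the induced compositions on the associated
graded are the products on $\Tor$. Comparison with \eqref{eq_tor} proves part 1.

For $A$ as in part 2, only the summand with $2s=r$ in \eqref{eq_tor} can be nonzero.
The filtration then has a single step in each cohomological degree, so $\EF^A$ is
isomorphic to its associated graded.
\end{proof}

\begin{cor}
Take coefficients in a field. Let $h(q,t)$ and $h_K(q,t)$ be the Poincar\'e series
of the first and second groups in \eqref{eq_three}, where $q$ records the internal
degree and $t$ the cohomological degree. Then
\[
 h_K(q,t)=h(q,-t^2)\prod_{m=1}^N\frac{1}{1-t^2q^{-2m}} .
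\]
\end{cor}

\begin{proof}
Take Euler characteristics of the resolutions of the $\mathcal H^{2s}$ in the
preceding proof, and use Theorem~\ref{thm_main}.
\end{proof}

\begin{rem}
The associated graded cannot be removed from part 1 of Theorem~\ref{thm_rel}. Take
$n=N=2$, $\lambda=(1,1)$, $A=\mathbb F_2$ and $c(u)=u^2$. Then
$H_\lambda^A=\mathbb F_2[x]/(x^2)$ is the cohomology of the projective line. Its
Hochschild cohomology is $\mathbb F_2[x,y]/(x^2)$ with $y$ of degree one. In
$H^*(\T_\lambda\otimes_KA)$, on the other hand, every element of degree one has
square zero. Such squares are described for general complete intersections in
\cite{BR}. We do not decide here whether the filtration splits compatibly with both
compositions whenever $A$ contains $\Q$.
\end{rem}

\end{document}
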